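# Damping and frequency shift of the quadrupole mode of a two-dimensional Fermi gas in the hydrodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complex quadrupole frequency of a trapped, nondegenerate two-dimensional Fermi gas to first order in the shear viscosity. We use the full linearized Boltzmann equation, without a cutoff, a relaxation time approximation, or a truncation of moments. The dilute corona contains two distinct boundary layers, which fix all subleading terms of this order in the trap averaged viscosity. The inner layer pushes the frequency *below* the ideal value $\sqrt2\,\omega_\perp$, opposite to the prediction of relaxation time models. We also bound the viscosity itself to within 4.1% at every scattering length.

## I. Introduction

Collective oscillations of trapped atoms are one of the main sources of information on the viscosity of strongly interacting quantum fluids. Their interpretation is complicated by the edge of the cloud. The viscosity $\eta$ of a dilute gas does not depend on the density, so the hydrodynamic dissipation integral diverges in the corona. Kavoulakis, Pethick and Smith [1] cut this integral off at unit optical depth. They expected the resulting leading logarithm to be exact, and noted that the true cutoff requires the solution of a kinetic boundary layer problem.

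In two dimensions the quadrupole mode was measured by Vogt et al. [2]. Schäfer [3] computed $\eta$ (see also [4]) and regulated the trap average with a local relaxation time, as in [5]. We denote the central density by $n_0$ and the Fermi temperature of $N$ trapped atoms by $T_F=\omega_\perp\sqrt N$, and define

$$
\epsilon=\frac{\omega_\perp\eta}{n_0T}=\frac{2\pi\eta}{mT}\,\frac{T}{T_F\sqrt N},\qquad L=\log\frac1\epsilon . \tag{1}
$$

The result of [3] for the damping rate $\Gamma$ and the trap averaged viscosity per particle $\langle\alpha_n\rangle=T\Gamma/\omega_\perp^2$ is then

$$
\frac{\Gamma}{\omega_\perp}=\frac\epsilon2\log\Big(1+\frac1{2\epsilon^2}\Big). \tag{2}
$$

Medium effects were added to the same prescription in [6]. The trapped Boltzmann equation has since been treated with a numerical relaxation time method [7], with second and fourth order moments [8,9], and with lattice Boltzmann simulations [10]. Anisotropic fluid dynamics has been used for the corona of expanding clouds [11]. Decay estimates with a collision rate that vanishes at infinity were recently proved for anharmonic traps [12]. To our knowledge, the boundary layer problem posed in [1] has not been solved.

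In this work we solve it for the two-dimensional quadrupole mode. We show that for $\epsilon\to0$ at fixed temperature and scattering length the frequency $\Omega$ and the damping rate are

$$
\frac{\Omega}{\omega_\perp}=\sqrt2-\frac\pi4\,\epsilon+o(\epsilon),\qquad
\frac{\Gamma}{\omega_\perp}=\epsilon\Big[L-\frac34\log L+c_0+o(1)\Big]. \tag{3}
$$

The coefficients $\pi/4$ and $3/4$ do not depend on the interaction. The constant $c_0$ is defined by a planar kinetic problem, and we give bounds on it that can be made arbitrarily tight. For an energy independent amplitude we find $0.865<c_0<1.003$. Equ. (2) contains the leading logarithm of equ. (3), but not the other terms.

## II. Kinetic theory

As in the trap calculation of [3], we use classical statistics and the vacuum scattering amplitude. We set $\hbar=m=T=1$ and $E=v^2/2$. Angular brackets denote an average over the Maxwellian $M=e^{-E}/2\pi$. For $f=f^0(1+\varphi)$ the linearized collision operator per unit density is

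$$
C_w\varphi(v)=\int d^2v_2\,M(v_2)\,w\;\Delta\varphi,\qquad
\Delta\varphi=\varphi(v)+\varphi(v_2)-\varphi(v_3)-\varphi(v_4), \tag{4}
$$

where a uniform average over the scattering angle is implied. The two-dimensional $T$-matrix gives

$$
w=\frac{4\pi^2}{\Lambda(X)},\qquad \Lambda(X)=\log^2\Big(\frac{XT}{T_a}\Big)+\pi^2,\qquad X=\frac{|v-v_2|^2}{4},
$$

with $T_a=1/(ma_{2d}^2)$. Everything in Sec. III also holds for constant $w$.

We denote by $P$ the projector on the collision invariants $1,v,E$. A function is *macroscopic* if $P\varphi=\varphi$ and *microscopic* if $P\varphi=0$.

With $\Pi=(v_1^2-v_2^2)/2$ in Cartesian components, the viscosity is

$$
\eta=\langle\Pi\, C_w^{-1}\Pi\rangle=\sup_\varphi\frac{\langle\Pi\varphi\rangle^2}{\langle\varphi C_w\varphi\rangle}.
$$

The choice $\varphi=\Pi$ gives the lower bound used in [3]. An upper bound follows in the spirit of the complementary principles of [13].

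Let $\mathbb E$ be the average over both incoming velocities and the angle, so that $\langle\varphi C_w\varphi\rangle=\frac14\mathbb E[w(\Delta\varphi)^2]$. For constant $w$ we have $C_w\Pi=w\Pi/2$, which implies $\langle\Pi\varphi\rangle=\frac12\mathbb E[\Delta\Pi\,\Delta\varphi]$. The Cauchy–Schwarz inequality then gives $\eta\le\mathbb E[(\Delta\Pi)^2/w]$. Using a bar for the average with weight $\frac12X^2e^{-X}$, we get

$$
\frac{mT}{2\pi^2}\,\frac1{\overline{\Lambda^{-1}}}\;\le\;\eta\;\le\;\eta_+=\frac{mT}{2\pi^2}\,\overline\Lambda
=\frac{mT}{2\pi^2}\Big[\Big(\log\frac T{T_a}+\frac32-\gamma\Big)^2+\frac{7\pi^2}6-\frac54\Big], \tag{5}
$$

where $\gamma$ is Euler's constant.

The ratio of the two bounds is the average of $\cosh\log[\Lambda(X)/\Lambda(X')]$ over independent $X$ and $X'$. Since $|d\log\Lambda/d\log X|\le1/\pi$, it is at most

$$
\overline{X^{1/\pi}}\;\overline{X^{-1/\pi}}=\frac{(1-\pi^{-2})(1-(2\pi)^{-2})}{\sin1}<1.041 .
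$$

Thus $\eta_+/1.041\le\eta\le\eta_+$ for all $T/T_a$. The parameter $\epsilon$ is always defined by the exact $\eta$.

From now on $C=\eta C_w$ and $\chi=C^{-1}\Pi$, so that $\langle\Pi\chi\rangle=1$. We need two properties, which are proved in Appendix A.

* The collision frequency $\nu(v)$ is bounded and satisfies $\nu\gtrsim1/\log^2(2+|v|)$. For microscopic $\varphi$ the form $\langle\varphi C\varphi\rangle$ is equivalent to $\langle\nu\varphi^2\rangle$.
* The function $\chi$ belongs to the space $\mathcal W$ of functions $\varphi$ for which $e^{b|v|}\varphi$ and $e^{b|v|}\nabla_v\varphi$ lie in $L^2(M)$ for all $b$.

## III. Damping of collective modes in a trapped gas

We now also set $\omega_\perp=1$. We use polar coordinates $r,\vartheta$, define $s=r^2/2$, and denote the radial and tangential velocities by $v_n,v_t$. The Boltzmann equation is $\partial_t\varphi+G\varphi=0$, with

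$$
G=D+S,\qquad D=v\cdot\nabla_x-x\cdot\nabla_v,\qquad S=\frac{e^{-s}}{\epsilon}\,C. \tag{6}
$$

With respect to the bilinear form

$$
(\varphi,\psi)=\int_0^\infty ds\,e^{-s}\oint\frac{d\vartheta}{2\pi}\langle\varphi\psi\rangle ,
$$

$D$ is skew-adjoint and $S$ is bounded and nonnegative. We work in the invariant sector of functions $\varphi_+\cos2\vartheta+\varphi_-\sin2\vartheta$, where $\varphi_\pm(r,v_n,v_t)$ are even and odd in $v_t$. For example,

$$
\Pi=\pi_n\cos2\vartheta-\pi_t\sin2\vartheta,\qquad \pi_n=\tfrac12(v_n^2-v_t^2),\quad\pi_t=v_nv_t .
$$

We write $\chi_{n,t}=C^{-1}\pi_{n,t}$.

### A. The memory function

The functions $A=(x_1^2-x_2^2)/2$, $B=(x_1v_1-x_2v_2)/\sqrt2$ and $\Pi$ are orthonormal. They satisfy

$$
DA=\sqrt2B,\qquad DB=\sqrt2(\Pi-A),\qquad D\Pi=-\sqrt2B .
$$

After a static deformation of the trap is released, the quadrupole moment evolves as $F(t)=(A,e^{-tG}A)$. Let $Q$ project on the complement of $A$ and $B$. For $\mathrm{Re}\,z>0$ define $\psi_Y=(z+QGQ)^{-1}Y$. Eliminating the $Q$ component, as in Mori's method [14], gives the exact Laplace transform

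$$
\tilde F(z)=\frac1{z+2/(z+2K(z))},\qquad K(z)=(\Pi,\psi_\Pi). \tag{7}
$$

We will compute $K$ for $\mathrm{Re}\,z>0$ and $|z-i\sqrt2|\le\frac12$. All estimates are uniform in this region, up to the imaginary axis.

Our tool is an error bound for trial functions that obey the local conservation laws exactly. It uses the velocity reversal $J:v\to-v$, as in [15]. Since $JDJ=-D$ and $JSJ=S$, the form $(JY,\psi_{Y'})$ is symmetric.

For microscopic $Y$ we define

$$
\|Y\|_*^2=(\bar Y,S^{-1}Y)=\epsilon\int ds\oint\frac{d\vartheta}{2\pi}\langle\bar YC^{-1}Y\rangle .
$$

The real part of the equation for $\psi_Y$ gives $(\bar\psi_Y,S\psi_Y)\le\mathrm{Re}(\bar Y,\psi_Y)$. By the Cauchy–Schwarz inequality $(\bar\psi_Y,S\psi_Y)\le\|Y\|_*^2$, and therefore

$$
|(JY,\psi_{Y'})|\le\|Y\|_*\|Y'\|_*,\qquad \mathrm{Re}(\bar Y,\psi_Y)\ge0. \tag{8}
$$

Suppose that $\varphi$ and $D\varphi$ are square integrable, and that

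$$
(z+G)\varphi=\Pi-R\quad\text{modulo }A,B,\qquad PR=0. \tag{9}
$$

Then $Q\varphi=k\psi_\Pi-\psi_R$, with $k=1-\sqrt2(B,\varphi)$. Taking products with $\Pi$ and with $JR$ and using the symmetry, we find

$$
k^2K=k(\Pi,\varphi)+(JR,\varphi)+(JR,\psi_R). \tag{10}
$$

The last term is bounded by $\|R\|_*^2$. The task is to construct a $\varphi$ for which $\|R\|_*^2/\epsilon$ is small.

### B. The two boundary layers

Near the edge of the cloud the density scale height is $1/r_c$, where $r_c=\sqrt{2L}$. We introduce the height $y=s-L+\log r_c$, so that $e^{-s}=\epsilon r_ce^{-y}$. A prime denotes $d/dy$. We have the exact decomposition

$$
z+G=r_cG_0+(r-r_c)D_0+z+D_1/r, \tag{11}
$$

where

$$
D_0=v_n\partial_y-\partial_{v_n},\qquad G_0=D_0+e^{-y}C,\qquad D_1=v_t(\partial_\vartheta+v_t\partial_{v_n}-v_n\partial_{v_t}).
$$

The operator $G_0$ describes a planar atmosphere in uniform gravity.

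**Normal stress.** The normal stress is governed by the Milne type equation $G_0\Phi=\pi_n$. We only need approximate solutions. A smooth real function $y\mapsto\Phi\in\mathcal W$, even in $v_t$, will be called a *profile* if:

1. $PD_0\Phi=0$.
2. $\Phi$ and its $y$ derivatives are $O(e^y)$ as $y\to-\infty$, and polynomially bounded as $y\to\infty$.
3. The residual $R_\Phi=\pi_n-G_0\Phi$ is $O(e^{-|y|})$.

Here and below, bounds on functions of $v$ refer to $L^2(M)$ with any weight $e^{b|v|}$. In condition 2 they include $\nabla_v\Phi$. To each profile we assign the numbers

$$
c[\Phi]=\int dy\,\Big[e^{-y}\langle(\pi_n+JR_\Phi)\Phi\rangle-\mathbf 1_{y<0}\Big],\qquad
e[\Phi]=\int dy\,\langle R_\Phi C^{-1}R_\Phi\rangle. \tag{12}
$$

The first integral converges because $e^{-y}C\Phi=\pi_n+O(e^y)$ for $y\to-\infty$.

Profiles exist. The polynomial $p=-\frac16\mathrm{Re}(v_n+iv_t)^3$ satisfies $D_0p=\pi_n$. If $\lambda(y)$ is a smooth step that decreases from 1 to 0, then

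$$
\Phi_{\rm ref}=e^y\big[\lambda\chi_n+\lambda'(E-2)\big]+(1-\lambda)p
$$

is a profile. Indeed, the $v_n$ moments of $D_0$ applied to the two terms in brackets are $\pm e^y\lambda'$. Their other conserved moments vanish by parity, and those of the last term vanish because $p$ is a third angular harmonic.

In Appendix B we prove that

$$
\inf_\Phi e[\Phi]=0. \tag{13}
$$

**Tangential stress.** The tangential stress is screened at a higher density, because a thin shell of gas can slide over the cloud. This is an instance of the viscous layer in an exponential atmosphere studied by Yanowitch [16].

Consider the function $e^yg\chi_t+Wv_t$, where $g(y)$ is the stress and $W(y)$ is a flow. We have

$$
G_0(e^yg\chi_t+Wv_t)=(g+W')\pi_t+D_0(e^yg\chi_t),\qquad PD_0(e^yg\chi_t)=e^yg'v_t .
$$

We impose the constitutive equation $g+W'=1$ and momentum balance, $r_ce^yg'+zW=0$. The solution that decays into the cloud is

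$$
W=2K_0(2\sqrt\xi),\qquad g=1-W',\qquad \xi=ze^{-y}/r_c, \tag{14}
$$

where $K_0$ is the modified Bessel function. For small $\xi$ we have $W=-\log\xi-2\gamma+O(\xi\log\xi)$. As a consequence,

$$
\int_0^Lg\,ds=L-\log(2L)+\log z+2\gamma+O\Big(\frac{\log L}{L}\Big). \tag{15}
$$

### C. The trial function

We fix a profile $\Phi$, on which all constants may depend, and set

$$
\ell=\log L,\qquad s_-=L-\ell^2,\qquad s_+=L+\ell^2+1 .
$$

The symbol $\delta$ stands for any quantity bounded by a fixed power of $\ell$ times $L^{-1/2}$. The symbol $L^{-\infty}$ stands for any quantity that decays faster than all powers of $L$.

In the edge region we use

$$
\varphi_{\rm in}=\frac1{r_c}\big[\Phi\cos2\vartheta-(e^yg\chi_t+Wv_t)\sin2\vartheta\big].
$$

In the ballistic region we use $\varphi_{\rm out}=p_3/r+p_4/r^2$, where

$$
p_3=p\cos2\vartheta+\tfrac12v_n^2v_t\sin2\vartheta,\qquad p_4=z\int_0^{v_n}p_3\,dv_n .
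$$

It satisfies $(z+D)\varphi_{\rm out}=\Pi+O(r^{-2})$.

Let $\kappa(s)$ rise smoothly from 0 to 1 on $[L,L+1]$. Let $\zeta$ be a function of the total energy $s+E$ that does the same on $[s_+-1,s_+]$. Note that $D\zeta=0$. We define

$$
\varphi_0=\begin{cases}\epsilon e^s\chi,& s\le s_--1,\\ \varphi_{\rm in}+\kappa\zeta\,(\varphi_{\rm out}-\varphi_{\rm in}),& s\ge s_-,\end{cases} \tag{16}
$$

and interpolate with a smooth step in $s$ in between. The residual $R_0=\Pi-(z+G)\varphi_0$ has the following bounds.

*Core, $s\le s_--1$.* Here $R_0=-\epsilon e^s(z+x\cdot v-x\cdot\nabla_v)\chi=O(L^{-\infty})$. It is microscopic, as one sees by integrating by parts, because the gradient of a collision invariant is again an invariant.

*Strip, $s_--1\le s\le s_-$.* The difference $\varphi_{\rm in}-\epsilon e^s\chi$ is $O(e^y/r_c)$, and $S$ applied to it is $O(e^y)$. Thus $R_0$ is bounded by $e^{-\ell^2}$ times a power of $L$. The same holds for the first two derivatives of $PR_0$.

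*Edge, $s_-\le s\le s_+$.* Here

$$
R_0=R_\Phi\cos2\vartheta+O(\delta),\qquad PR_0=O\big(\delta\min(1,e^y)\big). \tag{17}
$$

For $s\le L$ this follows from equ. (11), using

$$
r-r_c=O(\ell^2/r_c),\qquad |W|\lesssim\ell^2\min(1,|\xi|^{-1}),\qquad |g|+|g'|\lesssim\ell^2\min(1,|\xi|).
$$

The leading macroscopic terms cancel by $PD_0\Phi=0$ and by equ. (14). The remaining ones are bounded by $\Phi/r_c$, $\ell^2W/r_c^2$ and $e^yg/r_c^2$.

For $L\le s\le s_+$ both $\varphi_{\rm in}$ and $\varphi_{\rm out}$ are $O(\delta)$, both solve $(z+D)\varphi=\Pi+O(\delta)$, and $S=O(1)$. The cutoff $\zeta$ commutes with $D$. The term $\zeta D\kappa$ is supported on $E\ge\ell^2-1$, so its contribution is $O(L^{-\infty})$ by the exponential weights.

*Outer region, $s\ge s_+$.* Here $\varphi_0=\varphi_{\rm out}$ and $R_0=O(r^{-2})$.

### D. Restoring the conservation laws

Equ. (9) requires that we remove $PR_0$ exactly. For this purpose we use functions of the form

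$$
e^{-s}\varphi=\big[jv_n+\alpha\pi_n+b(E-1)+\tfrac12qv_n(E-2)\big]\cos2\vartheta+\big[j_tv_t+\beta\pi_t+\tfrac12q_tv_t(E-2)\big]\sin2\vartheta ,
$$

with coefficients that depend on $r$. Up to their angular factors, the moments of $e^{-s}(z+G)\varphi$ against $1,v_n,v_t,E-1$ are

$$
\begin{aligned}
h_0&=r^{-1}\partial_r(rj)+2j_t/r,\\
h_n&=zj+\partial_r(\alpha+b)+2(\alpha+\beta)/r,\\
h_t&=zj_t+\partial_r\beta+2(\alpha+\beta-b)/r,\\
h_E&=zb+h_0+rj+r^{-1}\partial_r(rq)+2q_t/r .
\end{aligned} \tag{18}
$$

**Step 1: moving the defect into the cloud.** For $s\ge s_-$ let the $h$'s be the moments of $e^{-s}R_0$. They are $O(\mu)$, where $\mu=\epsilon r_c\delta\min(1,e^{-y})$ for $s\le s_+$ and $\mu=e^{-s}/r^2$ beyond.

We set $j_t=q_t=b=0$ and integrate equ. (18) inward from infinity, solving in turn for $j$, $\alpha+\beta$, $\alpha-\beta$ and $q$. The integrating factors are $r,r^4,1,r$. Because $dr=ds/r$, the coefficients are $O(\mu/r)$ and their $r$ derivatives are $O(\mu)$, up to powers of $\ell$.

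We multiply the result by a smooth step that rises on $[s_-,s_-+1]$, and call it $\varphi_1$. Both $(z+D)\varphi_1=O(e^s\mu)$ and $S\varphi_1=O(\mu/\epsilon r)$ are $O(\delta)$ for $s\le s_+$ and $O(r^{-2})$ beyond.

The remaining macroscopic residual $\Sigma$ is supported in $|s-s_-|\le1$. Together with two derivatives it is bounded by $e^{-\ell^2}$ times a power of $L$. In terms of the Hermite operator $\mathcal N=-\nabla_x^2+x\cdot\nabla_x-\nabla_v^2+v\cdot\nabla_v$, this implies

$$
\|\Sigma\|+\|\mathcal N\Sigma\|=\epsilon^{1/2}L^{-\infty}. \tag{19}
$$

**Step 2: absorbing the defect by ideal flow.** The Euler operator $\mathcal E=PDP$ is antisymmetric and commutes with $\mathcal N$. It therefore has a complete set of polynomial eigenfunctions (see [17] for three dimensions).

For $\varphi=a+u\cdot v+\theta(E-1)$ and $d=\nabla\cdot u$, the equation $(z+\mathcal E)\varphi=0$ reads

$$
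za=x\cdot u-d,\qquad z\theta=-d,\qquad zu=x\theta-\nabla(a+\theta).
$$

For $z\ne0$ we get $z^2u=\nabla(2d-x\cdot u)-xd$. The curl of this equation is $z^2\nabla\times u=\partial_\vartheta d$, and its divergence then gives

$$
2(\nabla^2-r\partial_r)d=(z^2+4+4/z^2)\,d .
$$

If $d=0$, then $u\propto\nabla A$ and $\varphi$ lies in the span of $A$ and $B$. Otherwise we use that the eigenvalues of $\nabla^2-r\partial_r$ in our sector are $-2,-4,\ldots$. For $z=i\omega$ this gives $\omega^2+4/\omega^2\ge8$, so no such mode has $\sqrt3-1<|\omega|<\sqrt3+1$.

It follows that $\varphi_E=(z+\mathcal E)^{-1}Q\Sigma$ obeys the bound (19). So does $\varphi_F=(z+D)^{-1}(1-Q)\Sigma$, which lies in the span of $A,B,\Pi$, where the eigenvalues of $D$ are $0,\pm2i$.

For $\varphi_2=(1-\kappa)\varphi_E-\kappa\varphi_F$ we find, modulo $A$ and $B$,

$$
(z+G)\varphi_2=\Sigma+(1-\kappa)(1-P)D\varphi_E-\kappa S\varphi_F-(D\kappa)(\varphi_E+\varphi_F).
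$$

We have $\epsilon\lesssim e^{-s}$ for $s\le L+1$, and $S=O(e^{L-s})$. The microscopic terms on the right therefore have $\|\cdot\|_*^2=\epsilon L^{-\infty}$. The last term leaves a macroscopic defect in the strip $L\le s\le L+1$. Together with two derivatives it is $L^{-\infty}$ in $L^2(ds)$.

**Step 3: removing the last defect.** Equ. (18) also has a solution without integrations. We set

$$
j=q=0,\qquad j_t=\frac{rh_0}2,\qquad U=\frac r6(2h_n-h_t+zj_t),
$$

$$
\beta=2U,\qquad\alpha=-2U+\frac r2(h_n-\partial_rU),\qquad b=U-\alpha ,
$$

and read off $q_t$ from the last equation.

Applied to the defect of Step 2, this gives a function $\varphi_3$ supported in the same strip. Computing $(z+G)\varphi_3$ costs two derivatives and a power of $r_c$, so its microscopic part again has $\|\cdot\|_*^2=\epsilon L^{-\infty}$.

### E. The result

The sum $\varphi=\varphi_0+\varphi_1+\varphi_2+\varphi_3$ satisfies equ. (9). Let $R_1=\mathbf 1_{s\ge s_-}R_\Phi\cos2\vartheta$. Collecting the bounds above, and using $\int_{s_+}^\infty r^{-4}ds=O(1/L)$, we have

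$$
\|R-R_1\|_*^2=O(\epsilon\delta^2),\qquad \|R\|_*^2=\frac\epsilon2\big(e[\Phi]+O(\delta)\big).
$$

The norm of $\varphi$ is at most $\epsilon^{1/2}$ times a power of $L$. The factors $k$ in equ. (10) may therefore be replaced by 1.

We next evaluate $(\Pi,\varphi)$. The corrections $\varphi_1,\varphi_2,\varphi_3$ and the region $s>L$ contribute $O(\epsilon\delta)$. In the remaining integral the normal and tangential parts each have angular weight $\frac12$, which gives

$$
(\Pi,\varphi)=\frac\epsilon2\Big[L-\log r_c+\int dy\,\big(e^{-y}\langle\pi_n\Phi\rangle-\mathbf 1_{y<0}\big)+\int_0^Lg\,ds+O(\delta)\Big].
$$

For $(JR,\varphi)$ we use the Cauchy–Schwarz inequality in each region.

* For $s\le s_-$ we have $\|R\|_*^2=\epsilon L^{-\infty}$, while $(\bar\varphi,S\varphi)=O(\epsilon L)$.
* For $s\ge s_-$ the form $(\bar\varphi,S\varphi)$ is at most $\epsilon$ times a power of $\ell$. Hence $R$ may be replaced by $R_1$.
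* The corrections and the region $s>L$ have $(\bar\varphi,S\varphi)=O(\epsilon\delta^2)$, and may be dropped.

This leaves

$$
(JR,\varphi)=\frac\epsilon2\int dy\,e^{-y}\langle(JR_\Phi)\Phi\rangle+O(\epsilon\delta).
$$

Equs. (8), (10) and (15) now give

$$
\Big|\frac{K(z)}\epsilon-\Big(L-\frac34\log(2L)+\frac12\log z+\gamma+\frac{c[\Phi]}2\Big)\Big|\le\frac{e[\Phi]}2+O(\delta). \tag{20}
$$

This holds for every profile. Comparing two profiles as $\epsilon\to0$ shows that $|c[\Phi]-c[\tilde\Phi]|\le e[\Phi]+e[\tilde\Phi]$. By equ. (13) there is a unique real number $c_M$ such that

$$
|c_M-c[\Phi]|\le e[\Phi]\quad\text{for all profiles}. \tag{21}
$$

If $JR_\Phi=R_\Phi$, the second inequality in equ. (8) shows in addition that $c_M\ge c[\Phi]$. Taking first $\epsilon\to0$ and then $e[\Phi]\to0$, we obtain our main result:

$$
K(z)=\epsilon\Big[L-\frac34\log(2L)+\frac12\log z+\gamma+\frac{c_M}2+o(1)\Big]. \tag{22}
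$$

**Time dependence.** Let $K_*$ be the right side of equ. (22) at $z=i\sqrt2$, without the error term. Define $\Gamma=\mathrm{Re}\,K_*$ and $\Omega=\sqrt2-\mathrm{Im}\,K_*$. These are the values quoted in equ. (3), with

$$
c_0=\gamma+\tfrac12(c_M-\log2).
$$

We still have to show that they describe the motion of the cloud. Since $e^{-tG}$ is a real contraction semigroup, $F(t)$ is the Fourier transform of an even probability measure. This measure is the weak limit of $\mathrm{Re}\,\tilde F(z)\,d\omega/\pi$ as $z\to i\omega$.

Set $z=i\sqrt2+u$ with $|u|\lesssim\epsilon^{1/2}$. Then $|u+K_*|\gtrsim|u|+\epsilon L$, and equs. (7) and (22) imply

$$
\Big|\tilde F(z)-\frac1{2(u+K_*)}\Big|\le\frac{o(\epsilon)}{|u+K_*|^2}+O(1).
$$

The integral of the right side over the window $|\omega-\sqrt2|\le\epsilon^{1/2}$ is $o(1/L)$. The Lorentzians in this window and its mirror image carry a total weight $1-o(1/L)$. By positivity, all other frequencies carry a weight $o(1/L)$. We conclude that

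$$
\sup_{t\ge0}\big|F(t)-e^{-\Gamma t}\cos\Omega t\big|=o(1/L). \tag{23}
$$

Changing $\Gamma$ or $\Omega$ by a fixed multiple of $\epsilon$ changes the signal by an amount of order $1/L$. Equ. (23) therefore resolves every term in equ. (3).

### F. The constant

For constant $w$ we can bound $c_M$ explicitly. In this case $C$ is diagonal on Hermite polynomials [18]. For degree $n\ge1$ and angular harmonic $l$, its eigenvalue is $2-2^{2-n}\binom{n}{(n-l)/2}$. We take

$$
\Phi=f\pi_n+hp+a-\tfrac12f\,(E-1),\qquad h=e^yf',\qquad a=\tfrac12\int_{-\infty}^y(f-f')\,dy ,
$$

and use the identities

$$
v_n\pi_n=-\tfrac32p+\tfrac12v_n(E-2)+v_n,\qquad v_np=-\pi_n-Z,
$$

$$
Z=\tfrac1{12}\mathrm{Re}(v_n+iv_t)^4+\tfrac16(v^2-6)\pi_n .
$$

All terms odd in $v$ cancel, and we get $R_\Phi=(1-e^{-y}f+e^yf'')\pi_n+h'Z$. The first bracket vanishes for

$$
f=\int_0^{\pi/2}d\phi\,\exp(-e^{-y}\sin\phi),
$$

and $\Phi$ is then a profile. Since $Z$ is orthogonal to all polynomials of degree at most three,

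$$
c[\Phi]=\lim_{X\to\infty}\Big[\int_0^{\pi/2}\frac{1-e^{-X\sin\phi}}{\sin\phi}\,d\phi-\log X\Big]=\gamma+\log2 .
$$

The two terms in $Z$ have squared norms $\frac43$ and $\frac13$ and eigenvalues $\frac74$ and $1$. Thus $\langle ZC^{-1}Z\rangle=\frac{23}{21}$. Furthermore,

$$
\int h'^2dy=\int_0^{\pi/2}\!\!\int_0^{\pi/2}\frac{\sin^2\phi\,\sin^2\tilde\phi}{(\sin\phi+\sin\tilde\phi)^2}\,d\phi\,d\tilde\phi\le\frac14 .
$$

The residual is even under $J$, so that $0\le c_M-\gamma-\log2\le\frac{23}{84}$. This means

$$
\frac{3\gamma}2\le c_0\le\frac{3\gamma}2+\frac{23}{168}. \tag{24}
$$

### G. Comparison with earlier prescriptions

The local relaxation model behind equ. (2) corresponds to $K=\epsilon\log(1+1/z\epsilon)$. The second order moment method for constant $w$ corresponds to $K=1/(z+1/2\epsilon)$. In the limit $\epsilon\to0$ the different methods give:

| Method | $\Gamma/\epsilon$ | $(\Omega-\sqrt2)/\epsilon$ |
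|---|---|---|
| Second order moments [8] | $2$ | $0$ |
| Optical depth cutoff [1], applied in two dimensions | $L-\frac12\log L+O(1)$ | not determined |
| Local relaxation time [3] | $L-\frac12\log2$ | $+\pi/2$ |
| Full Boltzmann equation | $L-\frac34\log L+c_0$ | $-\pi/4$ |

The normal stress ends at $s\simeq L-\frac12\log L$, where the optical depth is of order one. The tangential stress ends at $s\simeq L-\log L$. The average of the two gives the coefficient $\frac34$.

In the relaxation model the edge of the viscous region moves inward as the frequency increases. The true edge for normal stress does not move at this order, and the edge for tangential stress moves outward. This is the origin of the term $+\frac12\log z$ in equ. (22), and of the reversed sign of the frequency shift.

## IV. Outlook

Equ. (3) relates both the width and the position of the quadrupole resonance to the viscosity, without an adjustable cutoff. The shift $\Omega-\sqrt2\,\omega_\perp\simeq-\frac\pi4\omega_\perp^2\eta/(n_0T)$ involves no property of the collisions other than $\eta$. It can serve as a test of numerical methods for the corona.

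The result is asymptotic. For a fixed profile the corrections in equ. (20) decay like $L^{-1/2}$ up to logarithms, and we have not obtained a rate for the $o(1)$ term in equ. (22). The clouds studied in [2] have $L\lesssim4$, so we do not claim that the negative shift is visible in those data. For the logarithmic amplitude $c_0$ is determined by equ. (21), but we have evaluated the bounds only for constant $w$.

Pauli blocking, medium effects [6] and hydrodynamic fluctuations [19] are not included. We expect the same two layers to appear around a degenerate core and in three dimensions, but have not proved this.

## Appendix A: Properties of the collision operator

We adapt Grad's estimates [20]. The function $w$ is bounded and positive, and decays like $\log^{-2}X$. This gives the stated bounds on $\nu$. The inequality $\langle\varphi C\varphi\rangle\lesssim\langle\nu\varphi^2\rangle$ follows from the Cauchy–Schwarz inequality.

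Write $C=\nu-\mathcal K$. In the gain term set $v_3=v+u$ and $v_2=v_3+h$, with $h\perp u$. The collision measure becomes a constant times $d^2u\,dh/|u|$. After integrating over $h$, the symmetrized gain kernel is bounded by a multiple of

$$
|u|^{-1}e^{-[(v\cdot\hat u)^2+(v_3\cdot\hat u)^2]/4}\le|u|^{-1}e^{-[(v\cdot\hat u)^2+u^2]/12}.
$$

The remaining part of $\mathcal K$ has a kernel that is Gaussian in both arguments. The integral of either kernel against $e^{b|u|}d^2u$ is $O(1/(1+|v|))$.

By Schur's test, the part of $\nu^{-1/2}\mathcal K\nu^{-1/2}$ at large velocity has small norm. The rest is weakly singular, so the operator is compact. The null space of $C$ consists of the collision invariants, and coercivity on microscopic functions follows.

Schur's test also shows that $\nu^{-1}\mathcal K$, restricted to sufficiently large $|v|$, is a contraction both in $L^2(\nu M)$ and in $L^2(e^{2b|v|}M)$. Solving $\varphi=\nu^{-1}(Y+\mathcal K\varphi)$ by a Neumann series at large $|v|$, we see that $C^{-1}$ is bounded on microscopic functions in each exponentially weighted space.

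Finally, let $\chi_h(v)=\chi(v+h)$, and let $C_h$ be the operator with $M(v_2)$ replaced by $M(v_2+h)$. Galilean invariance gives

$$
C(\chi_h-\chi)=\Pi_h-\Pi-(C_h-C)\chi_h .
$$

For $|h|\le1$ we have $|M(v_2+h)-M(v_2)|\lesssim|h|e^{2|v_2|}M(v_2)$. The right side is therefore $O(|h|)$ in every weighted norm, and so is $P(\chi_h-\chi)$. The difference quotients of $\chi$ are bounded, which proves that $\chi\in\mathcal W$.

## Appendix B: Proof of equ. (13)

Let $\mathcal T$ be the space of real $\varphi\in C_c^\infty(\mathbb R;\mathcal W)$ with $PD_0\varphi=0$. We show that $G_0\mathcal T$ is dense among microscopic functions with norm $\int dy\langle R^2/\nu\rangle$. Equ. (13) then follows by adding an element of $\mathcal T$ to $\Phi_{\rm ref}$ and symmetrizing in $v_t$. The argument is a version of the entropy flux method for the Milne problem without gravity [21].

Suppose that $k$ is microscopic, that $\int dy\langle\nu k^2\rangle<\infty$, and that $\int dy\langle kG_0\varphi\rangle=0$ for all $\varphi\in\mathcal T$. We have to show that $k=0$.

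**The equation for $k$.** For general $\varphi\in C_c^\infty(\mathbb R;\mathcal W)$, the functional $\int dy\langle kG_0\varphi\rangle$ depends only on $PD_0\varphi$. The moments of $e^{-y}D_0\varphi$ against $1,v_n,v_t,E-1$ always have the form $j',\,b,\,\beta',\,j'+j+q'$, with compactly supported $j,b,\beta,q$. Conversely, any such moments are produced by

$$
e^{-y}\varphi=jv_n+b(2-E)+\beta\pi_t+\tfrac12qv_n(E-2).
$$

This is a continuous right inverse on a subspace of codimension three. Hence the functional equals $-\int dy\,e^{-y}\langle\psi_0D_0\varphi\rangle$ for some macroscopic distribution $\psi_0=a+u_nv_n+u_tv_t+\theta(E-1)$.

After the reflection $v_n\to-v_n$, the function $\psi=\psi_0+e^yk$ solves

$$
D_0\psi+Ck=0 \tag{25}
$$

in the sense of distributions.

**The macroscopic part.** We take moments of equ. (25) against $\pi_n$, $\pi_t$, $v_n(E-2)$ and $v_n$. They show that each of $u_n'$, $u_t'$, $\theta'$ and $(a+\theta)'-\theta$ has the form $(e^yb_1)'+e^yb_2+b_3$, with $b_i\in L^2(\mathbb R)$.

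By integration and Young's inequality, $e^{-y}\psi_0$ is square integrable on $y>0$. The $L^2$ norm of $\psi_0$ on $[-Y,0]$ grows at most polynomially in $Y$.

Mass conservation gives $u_n\propto e^y$, and therefore $u_n=0$. Conservation of tangential momentum and of energy then shows that $\langle\pi_tk\rangle$ and $\langle v_nEk\rangle$ are constant. Both are square integrable, so both vanish. Thus $\psi_0$ is even in $v_n$, and $\langle v_n\psi_0k\rangle=0$.

**The entropy flux.** Let $\kappa(y)$ rise from 0 to 1 on $[-Y-1,-Y]$. Let $\zeta$ be a smooth function of $y+E$ that equals 1 below $Y^2$ and 0 above $2Y^2$. Then $D_0\zeta=0$, and $\kappa\zeta$ has compact support.

Since $\psi$ and $D_0\psi$ are locally square integrable, we may multiply equ. (25) by $e^{-y}\kappa\zeta\psi$ and integrate. We obtain

$$
\frac12\int dy\,\kappa'e^{-y}\langle\zeta v_n\psi^2\rangle=\int dy\,\kappa\,\langle\zeta k\,Ck\rangle-\int dy\,\kappa\,e^{-y}\langle(1-\zeta)\psi_0\,Ck\rangle .
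$$

Now let $Y\to\infty$. The left side has three terms.

* The $\psi_0^2$ term vanishes by parity.
* The cross term involves $-\langle(1-\zeta)v_n\psi_0k\rangle$. It is supported on $E\ge Y^2$ and tends to zero.
* The $k^2$ term is at most $e^{-Y}$ times a power of $Y$.

On the right side, the first term tends to $\int dy\langle kCk\rangle$. The second term tends to zero. For $y>0$ this follows by dominated convergence. For $y<0$ the Maxwellian tail at $E\ge Y^2$ suppresses the factor $e^Y$.

Therefore $\int dy\langle kCk\rangle=0$, and $k=0$.
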